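# Existence of soliton bound states and accuracy of the three-soliton formula in the parametrically driven, damped nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

Static bound states of the parametrically driven, damped nonlinear Schrödinger equation are studied analytically. Bogdan and Charkina observed at two parameter values that such a state consists of the ground and second excited eigenfunctions of a nearly reflectionless well. We prove that an even state with this nodal structure exists for every damping $\gamma>0$ and every pumping strength in the range $\sqrt{\gamma^2+9/25}<h<\sqrt{1+\gamma^2}$. On the lower curve, a branch of three-soliton complexes arrives from infinite separation. We show that the three-soliton formula for the well is never exact, but has uniform error $o(\gamma)$ for weak damping, with an explicit third parameter. It also becomes exact, at every damping, as $h\to\sqrt{1+\gamma^2}$.

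## Introduction

Solitons survive in a dissipative medium when pumping compensates their losses. For parametric pumping, the standard model of this balance is the parametrically driven, damped nonlinear Schrödinger equation (PDNLSE)

$$i\psi_t+\psi_{xx}-\psi+2|\psi|^2\psi=h\psi^*-i\gamma\psi . \tag{1}$$

It describes easy-plane ferromagnets, Faraday resonance in a channel and optical parametric devices. Its single solitons $\psi_\pm$ are explicit, and their stability has been studied from Ref. 1 up to the recent Ref. 2.

Bound states are less well understood. The soliton tails are monotone, so trapping by oscillating tails is unavailable [3]. Nevertheless, pairs were observed in water tanks [4]. Barashenkov and Zemlyanaya obtained the complexes $\psi_{(++)}$, $\psi_{(-+-)}$ and others by a variational approximation and numerical continuation [5, 6]. Multi-pulses have been constructed rigorously in related amplifier models containing diffusion [7, 8]. We know of no existence proof for Eq. (1) itself with $\gamma>0$.

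Bogdan and Charkina [9] rewrote the static problem as two Schrödinger equations with a common well. For $(h,\gamma)=(0.9,0.565)$ and $(1.05,0.6)$ they found numerically that the components are the ground state and the second excited state. They also found that the well is close to a three-soliton potential, whose middle eigenvalue they computed numerically.

In the present work we prove the existence of such states in an explicit region containing both of these points, and we establish error estimates for the three-soliton formula. The main tool is a pair of monotone quantities which reduce the problem to shooting in one parameter. Our treatment of distant solitons is a rigorous form of tail matching, used formally for coupled Schrödinger equations by Champneys and Yang [10].

## Static equations of the PDNLSE and their exact reductions

Throughout, $0<\gamma<h<\sqrt{1+\gamma^2}$, and

$$\delta=\sqrt{h^2-\gamma^2},\quad a=\sqrt{1+\delta},\quad b=\sqrt{1-\delta},\quad D=a^2-b^2,\quad \lambda=2\gamma/h .$$

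The pair $(\delta,\lambda)$ ranges over $(0,1)\times(0,2)$, and $a,b$ are the $\kappa_\pm$ of Ref. 9. The substitution $\psi=ue^{-i\theta}-ive^{i\theta}$ of that paper, with $\theta=\frac12\arcsin(\gamma/h)$, gives

$$u''=(a^2-2\rho)u,\qquad v''=(b^2-2\rho)v,\qquad \rho=|\psi|^2=u^2+\lambda uv+v^2 . \tag{2}$$

Note that $\rho\ge(1-\lambda/2)(u^2+v^2)$. The solitons $\psi_+$ and $\psi_-$ correspond to $(u,v)=(a\operatorname{sech}ax,0)$ and $(0,b\operatorname{sech}bx)$.

We call an even decaying solution a **(0,2) state** if $u>0$ and $v$ has exactly two zeros. By Sturm's theorem, $u$ and $v$ are then the ground and second excited states of the well $U=-2\rho$. Exactly one eigenvalue lies between $-a^2$ and $-b^2$. This is the structure observed in Ref. 9.

The three-soliton well of Ref. 9 is $U_0=-2(\ln F_0)''$, where $b<\kappa<a$ and

$$\begin{aligned}F_0={}&\cosh((a+\kappa+b)x)+c_1c_3\cosh((a+\kappa-b)x)\\&+c_1c_2\cosh((a+b-\kappa)x)+c_2c_3\cosh((\kappa+b-a)x),\end{aligned}\tag{3}$$

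$$c_1=\frac{\kappa+b}{\kappa-b},\qquad c_2=\frac{a+\kappa}{a-\kappa},\qquad c_3=\frac{a+b}{a-b}.$$

For any $A,B>0$, Eqs. (2) have exactly one solution with $u\sim Ae^{ax}$ and $v\sim Be^{bx}$ as $x\to-\infty$. It is obtained by iterating

$$u=Ae^{ax}-\frac2a\int_{-\infty}^x\sinh(a(x-t))\,\rho u\,dt$$

together with the analogous equation for $v$. The functions $ue^{-ax}$, $ve^{-bx}$ and their derivatives depend smoothly on the data and parameters, uniformly on half-lines $x\le X$. We call these solutions **tail solutions**. Up to translation they form a connected family labelled by $B^a/A^b$.

To treat both ends of this family together, we write

$$(f,g,m,n)=(u,v,a,b)\ \ (\text{order }+)\qquad\text{or}\qquad(f,g,m,n)=(v,u,b,a)\ \ (\text{order }-).$$

We normalize at $-\infty$ by

$$f\sim2me^{mx},\qquad g\sim\varepsilon e^{nx},\qquad \varepsilon=\frac{2n}{|c|}e^{-nL},\qquad c=\frac{n-m}{n+m}.$$

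The two ends of the family are the limits $L\to\infty$ in the two orders.

At $\lambda=0$ the system is integrable, and the tail solution is the known bisoliton [11, 12]:

$$f_*=\frac{2me^{mx}\,(1-c^{-1}e^{2n(x-L)})}{T},\qquad g_*=\frac{\varepsilon e^{nx}(1+ce^{2mx})}{T},\qquad \rho_*=(\ln T)'', \tag{4}$$

$$T=1+e^{2mx}+c^{-2}e^{2n(x-L)}+e^{2mx+2n(x-L)} .$$

For large $L$ it consists of an $f$-soliton at $0$ and a $g$-soliton at $L$.

For general $\lambda$, put $s=\lambda\varepsilon$. Then $\rho=f^2+sf(g/\varepsilon)+\varepsilon^2(g/\varepsilon)^2$. Hence, for small $\varepsilon$ and $x\le0$, the pair $(f,g/\varepsilon)$ differs from $(f_*,g_*/\varepsilon)$ by $O(s)$, together with first derivatives. Let $J=u'v-uv'$. On each half-line $x\le X$, as $\varepsilon\to0$,

$$f\to m\operatorname{sech}mx,\qquad \frac g\varepsilon\to e^{nx}\,\frac{n-m\tanh mx}{n+m},\qquad \frac J\varepsilon\to m|m-n|\,e^{nx}\operatorname{sech}mx , \tag{5}$$

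with relative uniformity in the exponential tails.

Below, $C$ and $c_0$ denote positive constants independent of the limit being taken.

## Shooting approach to bound states in damped systems with parametric pumping

**Monotone quantities.** We introduce

$$I_+=u'^2+(\rho-a^2)u^2+\frac{J^2}{D},\qquad I_-=v'^2+(\rho-b^2)v^2-\frac{J^2}{D}.$$

At $\lambda=0$ these are the classical first integrals. In general, Eqs. (2) and the identities

$$\rho'u^2-2\rho uu'=-(\lambda u^2+2uv)J,\qquad \rho'v^2-2\rho vv'=(\lambda v^2+2uv)J$$

give

$$J'=Duv,\qquad I_+'=-\lambda u^2J,\qquad I_-'=\lambda v^2J . \tag{6}$$

For a tail solution, $J>0$ near $-\infty$. As long as $J>0$, we have $I_+<0<I_-$. The inequality $I_+<0$ implies

$$u>0,\qquad \rho<a^2,\qquad |u'|<au,\qquad a^2u^2\ge-I_+ . \tag{7}$$

In particular, the solution stays bounded. The ratio $r=v/u$ decreases, since $r'=-J/u^2$.

The Wronskian $J$ must vanish somewhere. Suppose it does not. Then $u$ is bounded above and away from zero on $x\ge0$. If $r$ stayed positive, $J$ would increase and $r'\le-c_0$, which is impossible. So eventually $r\le-c_0$. Then $J'=Du^2r$ is bounded above by a negative constant, which contradicts $J>0$.

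Let $x_1$ be the first zero of $J$. Since $J=D\int_{-\infty}^xuv$ and $r$ decreases, $v$ has exactly one zero $x_0$ before $x_1$, and $v(x_1)<0$. Thus $x_1$ is a simple zero of $J$. On $(-\infty,x_1]\setminus\{x_0\}$, the function $Q=v'/v$ satisfies

$$Q'=b^2-2\rho-Q^2=-\rho-\frac{I_-+J^2/D}{v^2}<-\rho . \tag{8}$$

We define the shooting function

$$p=Q(x_1)=\frac{u'(x_1)}{u(x_1)} .$$

Because $x_1$ is simple, $p$ is continuous in the tail data and the parameters. If $p=0$, then $u'=v'=0$ at $x_1$, and reflection about $x_1$ produces a (0,2) state.

Conversely, consider a (0,2) state centred at $0$. On $x<0$ its Wronskian has the sign of the tail of $v$. A negative sign would give $I_+(0)>0>I_-(0)$, that is, $a^2<\rho(0)<b^2$, which is impossible. We have proved the following.

**Lemma 1.** *The (0,2) states are exactly the tail solutions with $p=0$. Each satisfies $b^2<\rho<a^2$ at its centre.*

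**The end where $\psi_+$ comes first.** Fix $\delta$ and $\lambda$, take order $+$, and let $\varepsilon\to0$. By (5), we can fix $X$ so large that, for all small $\varepsilon$,

$$x_0<X<x_1,\qquad 0<Q(X)<a,\qquad (1+2a^2/D)\,u(X)<b/2 .$$

We also have $J(X)\le C\varepsilon$ and $-I_+(X)\ge c_0\varepsilon$.

Suppose $p\le0$. Then $Q(x_*)=0$ at some $x_*\in(X,x_1]$. On $[X,x_*]$ the function $w=-v$ is positive and $0\le w'\le aw$. By (6),

$$D\int_X^{x_*}uw\,dx\le J(X). \tag{9}$$

We use this inequality twice. First, (7) gives $u\ge\sqrt{c_0\varepsilon}/a$. Hence $\int_X^{x_*}w=O(\sqrt\varepsilon)$, and so $w(x_*)=O(\sqrt\varepsilon)$.

Second, $w\ge w(X)$ on the interval, and $J=uw(Q-u'/u)\le2auw$ at $X$. Hence

$$u(x_*)\le u(X)+a\int_X^{x_*}u\,dx\le(1+2a^2/D)\,u(X)<b/2 .$$

Therefore $\rho(x_*)\le(u+w)^2<b^2$ for small $\varepsilon$. But $v'(x_*)=0$ and $I_->0$ require $\rho(x_*)>b^2$. This contradiction proves the next statement.

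**Lemma 2.** *For fixed $\delta$ and $\lambda$, in order $+$ we have $p>0$ for all large $L$.*

**Passage to the second soliton.** Now take either order and a sequence $L\to\infty$. Along it, $\lambda\in(0,2)$ may vary freely, and $(a,b)$ is either fixed or tends to the point where $a=2b$. Set

$$k=\begin{cases}m,& n<3m,\\ n-3m/2,& n\ge3m,\end{cases}\qquad \omega=se^{(k+m)L},$$

and assume that $\omega$ is bounded. Fix $\mu>0$ with $3\mu<\min(m,\,k+2m-n)$, and put $j=k+m-\mu$.

We compare the solution with the bisoliton (4) on $0\le x\le L+Y$, for any fixed $Y\ge0$. There $|f_*|+|f_*'|\le Ce^{-mx}$ and $|g_*|+|g_*'|\le C\varepsilon e^{nx}$. The differences $\Delta f=f-f_*$, $\Delta g=g-g_*$ and $\Delta\rho=\rho-\rho_*$ satisfy

$$\begin{aligned}\Delta f''-m^2\Delta f&=-2\rho\,\Delta f-2f_*\Delta\rho,\\ \Delta g''-n^2\Delta g&=-2\rho\,\Delta g-2g_*\Delta\rho,\\ \Delta\rho&=(f+f_*)\Delta f+(g+g_*)\Delta g+\lambda fg .\end{aligned}\tag{10}$$

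Define

$$z=\frac{|\Delta f|+|\Delta f'|}{s\,e^{kx}}+\frac{|\Delta g|+|\Delta g'|}{s\,\varepsilon\,e^{(n+j)x}},\qquad q=e^{-\mu x}+e^{2n(x-L)} .$$

Then $z(0)\le C$ and $\int_0^{L+Y}q\,dx\le C$.

Consider the maximal subinterval starting at $0$ on which

$$|\Delta f|\le e^{-(m-\mu)x},\qquad|\Delta g|\le\varepsilon e^{nx}. \tag{11}$$

On it $\rho\le Cq$, and the three terms of $\Delta\rho$ give

$$\frac{e^{-jx}|\Delta\rho|}{s}\le C\left(ze^{-2(m-\mu)x}+ze^{2n(x-L)}+e^{-(k+2m-n-2\mu)x}\right)\le Cq\,(1+z).$$

We apply variation of constants to (10), using $k\ge m$, $j>0$ and $e^{-kx}|f_*|\le Ce^{-jx}$. This yields

$$z(x)\le C+C\int_0^xq\,(1+z)\,dt ,$$

so $z\le C$ by Gronwall's inequality. In each inequality of (11), the ratio of the left side to the right side is then at most $Cse^{jx}=O(e^{-\mu L})$. So (11) persists up to $L+Y$, and on the whole interval

$$|\Delta f|+|\Delta f'|\le Cse^{kx},\qquad |\Delta g|+|\Delta g'|\le Ce^{-\mu L}\varepsilon e^{nx}. \tag{12}$$

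In particular, $|f|+|f'|\le Ce^{-mx}$ and $|g|+|g'|\le C\varepsilon e^{nx}$.

Put $y=x-L$. By (4) and (12), locally in $C^1$,

$$g\to\operatorname{sgn}(c)\,n\operatorname{sech}ny,\qquad e^{mL}f_*\to2m\varphi(y),\qquad \varphi(y)=e^{-my}\,\frac{m+n\tanh ny}{m-n}.$$

Any subsequential limit $\Phi$ of $e^{mL}f$ solves $\Phi''=(m^2-2n^2\operatorname{sech}^2ny)\Phi$. The functions $\varphi(\pm y)$ form a basis of solutions of this equation. Since $e^{mL}|\Delta f|\le C\omega e^{ky}$ for $y\le0$, we obtain

$$\Phi=2m\,[\varphi(y)+\Theta\,\varphi(-y)] \tag{13}$$

for some constant $\Theta$. If $\omega\to0$, then $\Theta=0$.

For $n<3m$ we find $\Theta$ from (6). Let $I_f$ denote $I_+$ in order $+$ and $I_-$ in order $-$. Evaluating it at $x=L$ by means of (13) gives

$$e^{2mL}I_f(L)\to\frac{m^2\,\Phi'(0)^2}{m^2-n^2}-(m^2-n^2)\Phi(0)^2=\frac{16m^4\Theta}{c}.$$

On the other hand, $I_f(L)=\operatorname{sgn}(c)\,\lambda\int_{-\infty}^Lf^2J\,dx$. On $[0,L]$ we have $|f^2J|\le C\varepsilon e^{(n-3m)x}$. Dominated convergence and (5) therefore show that $\Theta$ is the limit of

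$$\Theta_L=\frac{\lambda\,n|m-n|}{8m^2}\,K\!\left(\frac nm\right)e^{(2m-n)L},\qquad K(\nu)=\int_{-\infty}^{\infty}\frac{e^{\nu t}\,dt}{\cosh^3t}=\frac{\pi(1-\nu^2)}{2\cos(\pi\nu/2)} . \tag{14}$$

For $n<3m$, the quantities $\Theta_L$ and $\omega$ are comparable. For $n\ge3m$, we have $\omega=O(e^{-mL/2})$ and $\Theta=0$.

It remains to locate $x_1$. From (13),

$$e^{mL}J\to2mn(m+n)\operatorname{sech}(ny)\left(e^{-my}-\Theta e^{my}\right). \tag{15}$$

We check that $J$ has no earlier zero. Fix $X$ and $Y$ large. By (5), $J>0$ on $(-\infty,X]$. On $[X,L-Y]$, formula (4) gives $|f_*|\ge c_0e^{-mx}$ and $|g_*|\ge c_0\varepsilon e^{nx}$. By (12), the relative errors there are $O(e^{-(k+m)Y})$ and $o(1)$. So $f$ and $g$ do not vanish, and $J$ is monotone on this interval. It is positive at both ends, hence throughout.

If $\Theta>0$, it follows that $x_1-L\to-(\ln\Theta)/2m$. We can then compute $p$ as $g'/g$ at $x_1$.

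If $\Theta=0$, then $x_1-L\to\infty$. In order $-$, the limit of $e^{mL}v$ is $2m\varphi$. This function changes sign, and $\varphi'/\varphi\to-m$ as $y\to+\infty$. So $Q$ is negative at some point of $(x_0,x_1)$, and (8) gives $p<0$.

**Lemma 3.** *Consider a sequence as above. If $n<3m$ and $\Theta_L\to\Theta\in(0,\infty)$, then*

$$x_1-L\to-\frac{\ln\Theta}{2m},\qquad p\to n\tanh\!\left(\frac{n\ln\Theta}{2m}\right).$$

*In order $-$, if $n\ge3m$ or $\Theta_L\to0$, then eventually $p<0$.*

**Existence.** We now apply the intermediate value theorem in four situations.

(a) The condition $\delta>3/5$ is equivalent to $a>2b$. In order $-$, with $\lambda$ fixed, we then have either $n\ge3m$ or $\Theta_L\to0$. So $p<0$ at this end of the family. By Lemma 2, $p>0$ at the other end.

(b) If $a=2b$, then $K(2)=3\pi/2$ gives $\Theta_L=3\pi\lambda/8$ in order $-$. The same sign change occurs when $\lambda<8/(3\pi)$.

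(c) Fix $\delta$ and an order with $n<2m$, and let $\lambda\to0$. Order $+$ always qualifies, and order $-$ qualifies when $\delta<3/5$. The values of $L$ with $\Theta_L=1/2$ and $\Theta_L=2$ tend to infinity and give opposite signs of $p$. Hence $p$ has a zero between them. By Lemma 3, at this zero $\Theta_L\to1$ and $x_1-L\to0$.

(d) Fix $\gamma$, take order $-$, and put $\lambda_0=2\gamma/\sqrt{\gamma^2+9/25}$. For large $L$, choose $\delta$ so that $(a-2b)L=t$. Then $\Theta_L\to(3\pi\lambda_0/8)e^{-t}$. So $p$ changes sign as $t$ crosses any fixed neighbourhood of $\ln(3\pi\lambda_0/8)$.

Together with Lemma 1, these arguments prove the main result.

**Theorem 1.**

*(a) For every $\gamma>0$, Eq. (1) has a (0,2) state whenever*

$$\sqrt{\gamma^2+\tfrac9{25}}<h<\sqrt{1+\gamma^2}. \tag{16}$$

*(b) A (0,2) state also exists on the curve $h^2=\gamma^2+9/25$ when $\gamma<\gamma_c$, where*

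$$\gamma_c=\frac{12}{5\sqrt{9\pi^2-16}}\approx0.281 .$$

*(c) For each $\delta\in(0,1)$ and all sufficiently small $\gamma$, there is a (0,2) state of the form $\psi_{(+-+)}$. If $\delta<3/5$, there is a second one of the form $\psi_{(-+-)}$. Their outer solitons lie at distance $L+o(1)$ from the centre, where $\Theta_L\to1$ in order $+$ and order $-$, respectively.*

*(d) For every $\gamma>0$ and all large $L$, there is a value of $h$ admitting a state $\psi_{(-+-)}$ with outer solitons at distance $L+o(1)$ from the centre. It satisfies $(a-2b)L\to\ln(3\pi\lambda_0/8)$. Thus $h\to\sqrt{\gamma^2+9/25}$, from above if $\gamma>\gamma_c$ and from below if $\gamma<\gamma_c$.*

The two points of Ref. 9 have $\delta\approx0.70$ and $0.86$, so both satisfy (16).

Part (d) may be compared with Ref. 6. There the side solitons of $\psi_{(-+-)}$ escape as $h$ increases for $\gamma\le0.292$, and as $h$ decreases for larger $\gamma$. This changeover is close to $\gamma_c$. For the larger dampings, Ref. 6 places the end of its branch at $h=\gamma$, whereas the states constructed here escape at $\delta=3/5$.

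## Quantitative description of the bound states by the three-soliton formula

**Relation to the bisoliton.** Formula (3) is unchanged if $a,b$ are replaced by $m,n$ and the $c_i$ by their absolute values. We use it in this form, so that $c_3=1/|c|$. For large $L$, define $\kappa\in(b,a)$ by

$$\left|\frac{m+\kappa}{m-\kappa}\right|=\frac{|c|}{2}\,e^{2mL}. \tag{17}$$

Then $2c_2c_3=e^{2mL}$. The number $\nu=|m-\kappa|$ is of order $e^{-2mL}$, and $c_1=c_3+O(\nu)$. We compare

$$\begin{aligned}2e^{(m+\kappa+n)y}F_0(y)={}&1+e^{2(m+\kappa+n)y}+c_1c_3\left(e^{2ny}+e^{2(m+\kappa)y}\right)\\&+c_1c_2\left(e^{2\kappa y}+e^{2(m+n)y}\right)+c_2c_3\left(e^{2my}+e^{2(\kappa+n)y}\right)\end{aligned}$$

with

$$T(L+y)=1+c_3^2e^{2ny}+2c_2c_3\left(e^{2my}+e^{2(m+n)y}\right)$$

on $y\le0$.

The terms with exponents $2(m+\kappa+n)$ and $2(m+\kappa)$ are $O(\nu T)$. Replacing $c_1$ by $c_3$ also costs $O(\nu T)$. In the terms containing $c_2$, replacing $\kappa$ by $m$ costs $O(\nu LT)$ on $[-3L,0]$. For $y<-3L$ these terms are themselves $O(\nu)$, while $T\ge1$. The same bounds hold for two derivatives. Since $|T'|+|T''|\le CT$, we obtain

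$$U_0(y)=-2\rho_*(L+y)+O(Le^{-2mL}),\qquad y\le0 . \tag{18}$$

In order $+$, this estimate is uniform as $b\to0$.

**Weak damping.** Take a state from Theorem 1(c). Here $k=m$, and $s$ is comparable both to $\lambda e^{-nL}$ and to $e^{-2mL}$. Put $\eta=(|\Delta g|+|\Delta g'|)/(\varepsilon e^{nx})$. On $[0,L+1]$, Eqs. (10) and (12) give

$$|\Delta\rho|\le C\left(s+se^{(n-m)x}+q\eta\right),\qquad \eta(x)\le Cs+C\int_0^x\left(q\eta+|\Delta\rho|\right)dt .$$

By Gronwall's inequality, $\eta$ and $|\Delta\rho|$ are at most

$$CsL\left(1+e^{(n-m)L}\right)\le CE,\qquad E=\lambda Le^{-bL}.$$

For $x\le0$ we already have $\Delta\rho=O(s)$.

Near $y=0$, formula (4) gives $g_*=\operatorname{sgn}(c)\,n\operatorname{sech}ny+O(e^{-2mL})$ in $C^1$. Since $g'(x_1)=0$ and $x_1-L\to0$, it follows that $x_1-L=O(E)$. As $\rho_*'$ is bounded,

$$\rho(x_1+y)=\rho_*(L+y)+O(E),\qquad y\le0 .$$

We combine this with (18) and use the evenness of both wells. Finally, $\Theta_L\to1$ expresses $L$ through $\lambda$, and $\lambda$ is comparable to $\gamma$ at fixed $\delta$.

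**Theorem 2.** *Fix $\delta$ and let $\gamma\to0$. Each state of Theorem 1(c), centred at the origin, satisfies*

$$\sup_x|U-U_0|\le C\,\gamma^{\,1+b/(2m-n)}\ln\frac1\gamma=o(\gamma),$$

*with $\kappa$ given by (17). For $\psi_{(+-+)}$ the exponent is $2a/(2a-b)$, and*

$$a-\kappa\sim\frac{4a(a+b)}{a-b}\left[\frac{\pi\lambda\,b\,(a+b)(a-b)^2}{16a^4\cos(\pi b/2a)}\right]^{2a/(2a-b)} .$$

**Strong pumping.** Now fix $\gamma>0$ and let $h\uparrow\sqrt{1+\gamma^2}$. Then $b\to0$, $a^2\to2$, and $\lambda$ stays away from $2$. By Theorem 1(a), (0,2) states exist. Take any sequence of them, centred at $0$.

We first bound the mass. By (8), $Q$ decreases from $b$ to $-\infty$ on $(-\infty,x_0)$, and from $+\infty$ to $0$ on $(x_0,0]$. Since $Q'<-\rho$, the set where $|Q|\le1$ contributes at most $3$ to $\int_{-\infty}^0\rho$. Where $|Q|>1$ we have $Q'\le-Q^2/2$, so that set has length at most $4$. With $\rho<2$, this gives $\int\rho\le C$.

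Next we show that $v$ is small. On $x<x_0$ we have $\rho\ge v^2$. So $(Q^2+v^2)'=2Q(Q'+v^2)\le0$ while $Q\ge0$, and therefore $0<v\le b$ on $x<x_0$. Integrating $|v''|\le4v$ from the maximum of $v$ gives $|v'(x_0)|\le2b$. The maximum of $J$ is $J(x_0)=u(x_0)|v'(x_0)|$, so $J=O(b)$. By (6), also $I_\pm=O(b)$.

On $[x_0,0]$ the function $|v|$ increases, and

$$v(0)^2\left(\rho(0)-b^2\right)=I_-(0)=O(b). \tag{19}$$

Since $\rho\ge(1-\lambda/2)v^2$, it follows that $v\to0$ uniformly.

Because $I_+\to0$ and $J\to0$, every local limit of translates of $u$ is either zero or a translate of $\sqrt2\operatorname{sech}\sqrt2x$. We call the latter a hump. There is at least one hump, since $\rho\ge a^2/2$ at the maximum of $u$.

At a hump, a suitable multiple of $v$ converges to a nonzero solution

$$A\tanh\xi+B(\xi\tanh\xi-1),\qquad\xi=\sqrt2x,$$

of the limiting linear equation. Every such solution changes sign. As $v$ has only two zeros, there are at most two humps. By symmetry, along a subsequence, there is either one hump at the origin or a pair at $\pm L$ with $L\to\infty$.

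Suppose the first case holds. Then $\rho(0)\to2$ and $v/v(0)\to1-\xi\tanh\xi$, so $x_0$ stays bounded. Outside a fixed interval we have $\rho\le3a^2/8$. The equation $(u'/u)'=a^2-2\rho-(u'/u)^2$ then gives $u'/u\ge a/2$ on the left of that interval. Hence $u\le Ce^{-a|x|/2}$.

To the left of $x_0$ we have $v''\le b^2v$, which gives $|v|\le C|v(0)|e^{a|x|/10}$. Consequently $J\le C|v(0)|e^{-2a|x|/5}$ on $x\le0$, and $I_-(0)\le C|v(0)|^3$. Now (19) forces $\rho(0)\to0$, a contradiction.

So there are exactly two humps, and $u$ is uniformly close to their sum. In order $+$ we also have

$$T(L+y)=(1+e^{2a(L+y)})(1+e^{2by})+O(b)\,e^{2by}.$$

This gives $\rho_*(L+y)=a^2\operatorname{sech}^2(a(L+y))+O(b)$. Together with (18), it proves the following.

**Theorem 3.** *Fix any $\gamma>0$ and let $h\uparrow\sqrt{1+\gamma^2}$. Then every (0,2) state is a double-hump complex $\psi_{(++)}$: for some $L\to\infty$,*

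$$\sup_x|\psi(x)-\psi_+(x-L)-\psi_+(x+L)|\to0 .$$

*With $\kappa$ given by (17) in order $+$, we also have $\sup_x|U-U_0|\to0$.*

**The formula is never exact.** We use the standard facts recorded in Eqs. (33)–(44) of Ref. 9. The eigenfunctions of $U_0$ at $-a^2$, $-\kappa^2$ and $-b^2$ are $\zeta_+/F_0$, $\zeta/F_0$ and $\zeta_-/F_0$, where

$$\begin{aligned}\zeta_+&=\cosh((\kappa+b)x)+c_1\cosh((\kappa-b)x),\\ \zeta&=\sinh((a+b)x)+c_3\sinh((a-b)x),\\ \zeta_-&=\cosh((a+\kappa)x)-c_2\cosh((a-\kappa)x).\end{aligned}$$

Moreover, $-\tfrac12U_0F_0^2=N_+\zeta_+^2+N\zeta^2+N_-\zeta_-^2$ with positive constants $N_\pm$ and $N$.

Suppose a decaying solution of (2) with both components nonzero has $U=U_0$. Then $u=A\zeta_+/F_0$ and $v=B\zeta_-/F_0$ with $AB\ne0$, and

$$N\zeta^2=(A^2-N_+)\zeta_+^2+\lambda AB\,\zeta_+\zeta_-+(B^2-N_-)\zeta_-^2 .$$

The function $\zeta_-^2$ grows faster than the other three products, so $B^2=N_-$. Next, $\zeta_+\zeta_-$ grows faster than $\zeta_+^2$ and must balance $\zeta^2$. This gives $2\kappa=a+b$ and $\lambda AB=N$.

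Put $t=(a-b)x/2$ and $\sigma=2(a+b)/(a-b)>2$. Then

$$\zeta_\pm=\cosh((\sigma\mp1)t)\pm(\sigma\mp1)\cosh t,\qquad \zeta=\sinh\sigma t+\tfrac\sigma2\sinh2t .$$

The leading term of $\zeta^2-\zeta_+\zeta_-$ is $\frac12\cosh((\sigma+2)t)$. This difference must be a multiple of $\zeta_+^2$, so $\sigma+2=2(\sigma-1)$. Hence $a=3b$, $\kappa=2b$ and $F_0=32\cosh^6bx$.

With $S=\operatorname{sech}bx$, we now have $\rho=6b^2S^2$, $u=\alpha S^3$ and $v=\beta S(4-5S^2)$ for some constants $\alpha,\beta$. Comparing the coefficients of $S^2$, $S^4$ and $S^6$ in $\rho=u^2+\lambda uv+v^2$ gives

$$16\beta^2=6b^2,\qquad\lambda\alpha=10\beta,\qquad\alpha^2=25\beta^2 .$$

Therefore $\lambda=2$, which lies outside the range $0<\lambda<2$.

**Theorem 4.** *For $0<\gamma<h<\sqrt{1+\gamma^2}$, no decaying static solution with both components nonzero has $U=U_0$, for any $\kappa\in(b,a)$. The formula is exact for the limiting system (2) with $\lambda=2$ and $\delta=4/5$, which corresponds to $\gamma\to\infty$. That system has the solution*

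$$u=\frac{5\sqrt6}{4}\,b\,S^3,\qquad v=\frac{\sqrt6}{4}\,b\,S\,(4-5S^2),\qquad S=\operatorname{sech}bx,\quad b=1/\sqrt5 .$$

## Conclusion

The results can be summarized as follows.

1. An even bound state built from the ground and second excited eigenfunctions exists at every damping throughout the region (16). It also exists for weak damping at every $\delta\in(0,1)$.

2. The lower boundary of (16) is the resonance $\kappa_+=2\kappa_-$. Complexes $\psi_{(-+-)}$ arrive there from infinite separation, and their direction of approach changes at $\gamma/h=4/(3\pi)$.

3. The three-soliton formula has uniform error $o(\gamma)$ for the weakly damped states, with its third parameter explicit to leading order. At every damping it becomes exact as $h\to\sqrt{1+\gamma^2}$, where the state is the double-hump complex $\psi_{(++)}$.

4. At finite nonzero damping the formula is never exact. It gives an exact solution in one strong-damping limit.

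We have not proved uniqueness or stability of these states, and we have not determined the whole existence boundary below the curve $\delta=3/5$. The error estimates are asymptotic, so they give no numerical bound at the two parameter values of Ref. 9.
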